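\documentclass{article}

\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\bpm}{\begin{pmatrix}}
\newcommand{\epm}{\end{pmatrix}}
\newcommand{\bsm}{\left(\begin{smallmatrix}}
\newcommand{\esm}{\end{smallmatrix}\right)}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\vep}{\varepsilon}
\newcommand{\hf}{\frac12}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Vol}{Vol}

\newcommand\blfootnote[1]{\begingroup\renewcommand\thefootnote{}\footnote{#1}\addtocounter{footnote}{-1}\endgroup}

\title{An Elementary Bound on Sup-Norms of\\ Half Integral Weight Modular Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

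\begin{document}
\maketitle

\begin{abstract}
Let $f$ be a cuspidal Hecke eigenform of half integral weight $\kappa$, level $4N$ and any nebentypus, with $N$ odd and squarefree. We give a short proof of K{\i}ral's bound $\|y^{\kappa/2}f\|_\infty \ll_{\vep,\kappa} N^{\hf-\frac1{18}+\vep}\|y^{\kappa/2}f\|_{L^2}$, with $\frac1{18}$ improved to $\frac1{16}$. The proof uses no spectral theory, no $L$-functions and no Atkin--Lehner theory in half integral weight.\blfootnote{2020 \emph{Mathematics Subject Classification}: Primary 11F03; Secondary 11F37.}\blfootnote{\emph{Key words and phrases}: sup-norm, half integral weight, Hecke operators, amplification.}
\end{abstract}

\section{Introduction}

A cusp form $f$ of weight $\kappa$ and level $4N$ gives a bounded function $y^{\kappa/2}|f(z)|$ on $\Gamma_0(4N)\backslash\HH$. The sup-norm problem asks how far this function can concentrate near one point. Giving the surface total mass one, we look for inequalities
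\[
\|y^{\kappa/2}f\|_\infty \ll_{\vep,\kappa} N^{\theta+\vep}\|y^{\kappa/2}f\|_{L^2}.
\]
The exponent $\theta=\hf$ would allow all of the mass to sit in a ball of bounded radius. For Hecke eigenforms one can do better.

Iwaniec and Sarnak \cite{IS} introduced amplification into the subject, in the eigenvalue aspect. For integral weight and squarefree level, the first power saving in the level is due to Blomer and Holowinsky \cite{BH}. Harcos and Templier \cite{HT2,HT3} reached $\theta=\frac13$, and Khayutin, Nelson and Steiner \cite{KNS} reached $\theta=\frac14$ for newforms with trivial nebentypus. In half integral weight, K{\i}ral \cite{Kiral} gave the exponent $\theta=\hf-\frac1{18}$, and Steiner \cite{Steiner} treated the weight aspect. We prove K{\i}ral's theorem in the following slightly stronger form.

\begin{theorem}\label{thm:main}
Let $N$ be odd and squarefree, and let $f$ be a cusp form of half integral weight $\kappa$, level $4N$ and nebentypus $\eta$. Suppose that $f$ is an eigenfunction of $T(p^2)$ for all primes $p\nmid 2N$. Then, for every $\vep>0$,
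\[
\|y^{\kappa/2}f\|_\infty \ll_{\vep,\kappa} N^{\hf-\frac1{16}+\vep}\|y^{\kappa/2}f\|_{L^2}.
\]
\end{theorem}

The proof in \cite{Kiral} expands an automorphic kernel of weight $\kappa$ into Maass forms and Eisenstein series, and applies the multiplication rules of the Hecke algebra to the whole spectrum. It moves between cusps by the Atkin--Lehner theory of Kohnen and Ueda, with auxiliary kernels and operators for the prime $2$. None of this is needed here. Our analytic tools are Parseval's identity, the mean value property and the Cauchy--Schwarz inequality.

High in the cusp, \cite{Kiral} also uses the estimate $y^{\kappa/2}|f(z)|\ll N^\vep y^{-1/2}\|y^{\kappa/2}f\|_{L^2}$, deduced from the residue of a Rankin--Selberg series. We have not been able to justify its uniformity in $N$. For Kohnen newforms, the case $y=1$ together with the formula of \cite{Kohnen} would give Lindel\"of bounds for central $L$-values in the level aspect. We do not use this estimate.

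The argument runs as follows. After a change of cusp, $y^{\kappa/2}f$ becomes a function $G$ of period $8$ whose modulus is largest at a well placed point $z$. Put
\begin{equation}\label{eq:U}
U_\ell G(w)=\frac1{\sqrt\ell}\sum_{j \bmod \ell}G\Big(\frac{w+8j}{\ell}\Big).
\end{equation}
The main observation (Proposition \ref{prop:hecke}) is that, whatever the eigenvalue of $T(p^2)$ may be,
\[
|G(z)|\le 4\,|U_\ell G(z)|\qquad\text{for } \ell=p^2 \text{ or for } \ell=p^4 .
\]
This is the only use of the Hecke operators. It supplies a set $\LL$ of about $N^{1/8}$ such integers $\ell$ below $\sqrt N$. We then show that $\sum_{\ell\in\LL}|U_\ell G(z)|$ grows only like $|\LL|^{1/2}$. If $\Im z\ge N^{-1/2}$, the reason is that the $U_\ell G$ involve nearly disjoint sets of Fourier coefficients. Otherwise, the reason is that the points $(z+8j)/\ell$ are seldom close to each other on the surface.

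Several ideas are borrowed. The choice between two powers of $p$ goes back to \cite{IS} and is used in \cite{Kiral}. Bounding a translate of $f$ in place of $f$ appears in \cite{Kiral} and \cite{Saha}. Lemmas \ref{lem:point} and \ref{lem:count} are in substance due to Harcos and Templier \cite{HT2,HT3}, and we include their proofs. The better exponent comes from counting as in \cite{HT3} rather than as in \cite{HT2}. Proposition \ref{prop:amp} is an elementary form of a pre-trace inequality (compare \cite[\S3.2]{BHMM}), close in spirit to Bourgain and Lindenstrauss \cite{BL}. Using Hecke relations to limit the mass in a cusp is an idea of Soundararajan \cite{Sound}.

\section{Notation}

Write $e(w)=e^{2\pi iw}$, and let $\mu$ and $d_\HH$ be the hyperbolic measure and distance on the upper half plane $\HH$. Implied constants depend only on $\kappa$ and $\vep$, and $\vep$ may change from line to line.

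For a function $h$ on $\HH$ and $\alpha=\bsm a&b\\c&d\esm\in\GL_2^+(\R)$, put
\[
(h|\alpha)(w)=(\det\alpha)^{\kappa/2}(cw+d)^{-\kappa}h(\alpha w),
\]
using the principal branch. Then $(h|\alpha)|\beta$ and $h|\alpha\beta$ differ by a constant factor of modulus one, which does not depend on $h$. For $\gamma=\bsm a&b\\c&d\esm\in\Gamma_0(4N)$ put
\[
\nu(\gamma)=\eta(d)\,\epsilon_d^{-2\kappa}\Big(\frac cd\Big),\qquad h*\gamma=\overline{\nu(\gamma)}\,h|\gamma .
\]
Here $\epsilon_d$ is $1$ or $i$ according as $d\equiv1$ or $3\pmod4$, and $(\frac cd)$ is the quadratic symbol of Shimura \cite{Shimura}. The operation $*$ is a right action. A cusp form is a holomorphic $f$ fixed by this action for which $F=y^{\kappa/2}f$ tends to zero in every cusp. In particular $|F|$ attains its maximum. We set
\[
\|F\|_{L^2}^2=\frac1{\Vol(\Gamma_0(4N)\backslash\HH)}\int_{\Gamma_0(4N)\backslash\HH}|F|^2\dd\mu .
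\]

We recall the definition of $T(p^2)$ from \cite[\S1]{Shimura}. Let $p\nmid2N$ and $\xi=\bsm1&0\\0&p^2\esm$. The double coset $D_p=\Gamma_0(4N)\xi\Gamma_0(4N)$ consists of the primitive integral matrices of determinant $p^2$ with $4N\mid c$. It is a union of $p^2+p$ cosets $\Gamma_0(4N)\alpha$. For $\alpha=\gamma'\xi\gamma\in D_p$ put $f_\alpha=(f|\xi)*\gamma$. This depends only on the coset of $\alpha$, because $(\frac{p^2c}d)=(\frac cd)$ when $p\nmid d$. It equals $f|\alpha$ times a constant of modulus one, and
\begin{equation}\label{eq:equivariant}
f_{\alpha\gamma}=f_\alpha*\gamma\qquad(\gamma\in\Gamma_0(4N)).
\end{equation}
Up to a normalizing power of $p$, Shimura's operator is
\[
T(p^2)f=\frac1p\sum_{\alpha\in\Gamma_0(4N)\backslash D_p}f_\alpha .
\]

Let $R$ be the ring of integral matrices $\bsm a&b\\c&d\esm$ with $N\mid c$. An \emph{Atkin--Lehner matrix} is an element of $R$ whose determinant $Q$ is a positive divisor of $N$ and whose diagonal entries are divisible by $Q$. We use only two classical facts about these matrices \cite{AL}. Modulo scalars they form a group containing $\Gamma_0(N)$ with finite index, and each such matrix $W$ satisfies $WRW^{-1}=R$. It follows that they normalize
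\[
\Gamma=\SL_2(\Z)\cap(I+8R)=\Gamma_0(N)\cap\Gamma(8),
\]
which is a subgroup of bounded index in $\Gamma_0(4N)$.

\section{Bound for the supremum norm}

Let $f\neq0$ be as in Theorem \ref{thm:main}. Spaces of cusp forms have finite dimension, so we may assume that $N$ is large. Scale $f$ so that $\int_{\Gamma\backslash\HH}|F|^2\dd\mu=1$. Then $\|F\|_{L^2}=\Vol(\Gamma\backslash\HH)^{-1/2}\gg N^{-1/2-\vep}$, and it suffices to prove
\begin{equation}\label{eq:goal}
\|F\|_\infty\ll N^{-\frac1{16}+\vep}.
\end{equation}

Let $W$ be an Atkin--Lehner matrix, to be chosen in Lemma \ref{lem:point}, and put
\[
g=f|W,\qquad G=y^{\kappa/2}g,\qquad L=\sqrt N/5 .
\]
The function $|G(w)|=|F(Ww)|$ is $\Gamma$-invariant, and $\int_{\Gamma\backslash\HH}|G|^2\dd\mu=1$.

We claim that $g$ has period $8$. The matrix $\gamma=W\bsm1&4\\0&1\esm W^{-1}$ lies in $I+4R$ and has trace $2$ and determinant $1$. Its lower right entry therefore satisfies $d\equiv1\pmod 4$ and $(d-1)^2\equiv0\pmod N$. As $N$ is odd and squarefree, $d\equiv1\pmod{4N}$, so $\nu(\gamma)=\pm1$. Thus $f^2$ is fixed by $\gamma$ in the integral weight $2\kappa$, where slashing is a group action. Hence $g^2$ has period $4$, and the claim follows.

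In particular \eqref{eq:U} makes sense. We first bound $U_\ell G$ high in the cusp.

\begin{prop}\label{prop:fourier}
If $z=x+iy$ and $y\ge N^{-1/2}$, then
\[
\sum_{\ell\le L}|U_\ell G(z)|^2\ll N^\vep .
\]
\end{prop}

\begin{proof}
As $G$ is bounded, we can write $g(w)=\sum_{n\ge1}A(n)n^{\frac{\kappa-1}2}e(nw/8)$. Then
\[
U_\ell G(z)=\sum_{n\ge1}A(\ell n)\,n^{\frac{\kappa-1}2}y^{\frac\kappa2}e(nz/8).
\]
By Cauchy--Schwarz,
\[
|U_\ell G(z)|^2\le\Big(\sum_{n\ge1}|A(\ell n)|^2e^{-ny}\Big)\Big(y\sum_{n\ge1}(ny)^{\kappa-1}e^{-(\frac\pi2-1)ny}\Big).
\]
The second factor is $O(1)$, by comparison with an integral. In the first, $ny\ge5\ell n/N$. Summing over $\ell$ and applying the divisor bound to $k=\ell n$ gives
\begin{equation}\label{eq:coefficients}
\sum_{\ell\le L}|U_\ell G(z)|^2\ll\sum_{k\ge1}k^\vep|A(k)|^2e^{-5k/N}\ll N^\vep\sum_{k\ge1}|A(k)|^2e^{-2k/N}.
\end{equation}

The strip $0\le\operatorname{Re}w<8$, $\Im w>1/N$ injects into $\Gamma\backslash\HH$. Indeed, an element $\gamma\in\Gamma$ with $c=0$ is a translation by a multiple of $8$, and one with $c\ne0$ satisfies $\Im w\cdot\Im\gamma w\le c^{-2}\le N^{-2}$. Integrating $|G|^2$ over this strip, we get from Parseval's identity
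\[
1\ge8\sum_{k\ge1}|A(k)|^2\int_{k/N}^\infty t^{\kappa-2}e^{-\pi t/2}\dd t\gg\sum_{k\ge1}|A(k)|^2e^{-2k/N},
\]
since $\pi/2<2$. Insert this into \eqref{eq:coefficients}.
\end{proof}

Next we choose $W$, following \cite[Lemma 2.2]{HT2}.

\begin{lemma}\label{lem:point}
There are an Atkin--Lehner matrix $W$ and a point $z\in\HH$ such that $|G(z)|=\|G\|_\infty=\|F\|_\infty$ and
\begin{equation}\label{eq:gap}
|uz+v|^2\ge\frac{(u,N)}N\qquad\text{for all coprime }u,v\in\Z .
\end{equation}
\end{lemma}

\begin{proof}
Let $|F|$ be largest at $z_0$. The images of $z_0$ under Atkin--Lehner matrices form finitely many $\Gamma_0(N)$-orbits, so there is an image $z$ of largest imaginary part. Choose $W$ with $z_0=Wz$.

Given $u,v$, put $Q=N/(u,N)$. Since $N$ is squarefree, $Qv$ is prime to $u$, so $aQv-bu=1$ for some integers $a,b$. The Atkin--Lehner matrix $\bsm Qa&b\\Qu&Qv\esm$ divides the imaginary part of $z$ by $Q|uz+v|^2$. This number is therefore at least $1$.
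\end{proof}

From now on $W$ and $z=x+iy$ are as in Lemma \ref{lem:point}.

\subsection{The Hecke Relation}

We transport the eigenvalue equation from $f$ to $g$. The phases that appear do not have to be computed, so we need not know which modular form $g$ is.

\begin{prop}\label{prop:hecke}
For each prime $p\nmid2N$ there is an $\ell\in\{p^2,p^4\}$ such that $|G(z)|\le4|U_\ell G(z)|$.
\end{prop}

\begin{proof}
Let $\beta$ run over the $p^2+p$ matrices
\[
\bpm1&8j\\0&p^2\epm\quad(0\le j<p^2),\qquad\bpm p&8j\\0&p\epm\quad(0<j<p),\qquad\bpm p^2&0\\0&1\epm .
\]
They are primitive and lie in distinct cosets $\SL_2(\Z)\beta$. They belong to $\Z I+8R$, because $p^2\equiv1\pmod8$. Since conjugation by $W$ is an automorphism of $R$, the matrices $W\beta W^{-1}$ lie in $D_p$ and in distinct cosets of $\Gamma_0(4N)$. Hence they represent all the cosets. If $T(p^2)f=\lambda f$, it follows that
\[
\lambda g=\frac1p\sum_\beta g_\beta,\qquad\text{where } g_\beta=f_{W\beta W^{-1}}|W .
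\]
Each $g_\beta$ equals $g|\beta$ times a constant of modulus one.

This constant is the same throughout the first family. To see this, let $\tau=\bsm1&8\\0&1\esm$, so that $W\tau W^{-1}\in\Gamma$. The operators $h\mapsto(h*W\tau W^{-1})|W$ and $h\mapsto(h|W)|\tau$ differ by a constant factor. Both send $f$ to $g$, so they are equal. Now \eqref{eq:equivariant} gives $g_{\beta\tau}=g_\beta|\tau$, and the first family consists of the matrices $\xi\tau^j$.

Thus there are constants $\omega,\omega_0,\dots,\omega_{p-1}$ of modulus one such that, for all $w\in\HH$,
\begin{equation}\label{eq:hecke}
\lambda G(w)=\omega\,U_{p^2}G(w)+\frac1p\sum_{j=1}^{p-1}\omega_j\,G\Big(w+\frac{8j}p\Big)+\frac{\omega_0}p\,G(p^2w).
\end{equation}
If $|\lambda|\ge2$, take $w=z$. Since $|G|$ is largest at $z$, we get $2|G(z)|\le|U_{p^2}G(z)|+|G(z)|$, so $\ell=p^2$ works.

If $|\lambda|<2$, apply $U_{p^2}$ to \eqref{eq:hecke}. By \eqref{eq:U}, this operator sends the functions $U_{p^2}G(w)$, $G(w+8j/p)$ and $p^{-1}G(p^2w)$ to $U_{p^4}G$, $U_{p^2}G$ and $G$ respectively. Therefore
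\[
\omega_0G=\Big(\lambda-\frac1p\sum_{j=1}^{p-1}\omega_j\Big)U_{p^2}G-\omega\,U_{p^4}G ,
\]
and so $|G(z)|\le3|U_{p^2}G(z)|+|U_{p^4}G(z)|$.
\end{proof}

\subsection{Amplification}

For each prime $p\le L^{1/4}$ not dividing $2N$, choose one $\ell$ as in Proposition \ref{prop:hecke}, and let $\LL$ be the resulting set. Its elements are pairwise coprime squares, prime to $2N$ and at most $L$. Since $N$ has $O(\log N)$ prime factors, Chebyshev's estimate and Proposition \ref{prop:hecke} give
\begin{equation}\label{eq:S}
|\LL|\gg\frac{N^{1/8}}{\log N},\qquad S:=\sum_{\ell\in\LL}|U_\ell G(z)|\ge\frac14|\LL|\,\|F\|_\infty .
\end{equation}
For an integer $r\ge1$, let $M(r)$ be the number of $\rho\in R$ with $\det\rho=r^2$ and $d_\HH(\rho z,z)\le2$.

\begin{prop}\label{prop:amp}
We have
\[
S^2\ll|\LL|\sum_{r\le L}\frac{M(r)}r .
\]
\end{prop}

\begin{proof}
Let $B(w)$ be the hyperbolic ball of radius $1$ about $w$. It contains the Euclidean disc of radius $\hf\Im w$ about $w$, so the mean value property of $g$ gives $|G(w)|\ll\int_{B(w)}|G|\dd\mu$. Let $\alpha$ run over the matrices $\bsm1&8j\\0&\ell\esm$ with $\ell\in\LL$ and $0\le j<\ell$. Then
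\[
S\ll\sum_\alpha\frac1{\sqrt\ell}\int_{B(\alpha z)}|G|\dd\mu=\int_{\Gamma\backslash\HH}|G|\,P\dd\mu,\qquad P=\sum_\alpha\sum_{\gamma\in\Gamma}\frac{\mathbf 1_{B(\gamma\alpha z)}}{\sqrt\ell}.
\]
By Cauchy--Schwarz and unfolding,
\begin{equation}\label{eq:overlap}
S^2\ll\int_{\Gamma\backslash\HH}P^2\dd\mu=\sum_{\alpha,\alpha'}\sum_{\gamma\in\Gamma}\frac{\mu\big(B(\gamma\alpha z)\cap B(\alpha'z)\big)}{\sqrt{\ell\ell'}} .
\end{equation}

Fix $\ell$ and $\ell'$. Each nonzero term is $O(1/\sqrt{\ell\ell'})$ and gives a matrix
\[
\rho=\ell'(\alpha')^{-1}\gamma\alpha\in R,\qquad\det\rho=\ell\ell',\qquad d_\HH(\rho z,z)\le2 .
\]
Let $\rho_1,\rho_2$ be its columns, and let $m$ be the greatest common divisor of $\ell$ and the two entries of $\rho_1$. Since $\rho\alpha^{-1}$ is integral,
\begin{equation}\label{eq:columns}
\rho_2\equiv8j\rho_1\pmod\ell .
\end{equation}
For a given $\rho$ this leaves at most $m$ values of $j$. Each of them determines $\gamma^{-1}\alpha'=\ell'\alpha\rho^{-1}$, and hence $\alpha'$ and $\gamma$, because the cosets $\SL_2(\Z)\alpha'$ are distinct. So $\rho$ arises from at most $m$ terms.

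By \eqref{eq:columns}, $m$ divides every entry of $\rho$, and $\rho/m\in R$ because $(m,N)=1$. Also $m\mid\ell'$, because $\alpha'\rho_1$ is $\ell'$ times the first column of $\gamma$, which is primitive. Thus $\rho/m$ is counted by $M(r)$ for the integer $r=\sqrt{\ell\ell'}/m\le L$, and \eqref{eq:overlap} yields
\[
S^2\ll\sum_{\ell,\ell'\in\LL}\ \sum_{m\mid(\ell,\ell')}\frac m{\sqrt{\ell\ell'}}\,M\Big(\frac{\sqrt{\ell\ell'}}m\Big).
\]
In every term either $\ell'=\ell$ or $m=1$. Hence $r$ and $\ell$ leave at most two choices for the pair $\ell',m$, and each $r$ occurs at most $2|\LL|$ times.
\end{proof}

\subsection{Counting Matrices}

The following count is that of \cite[Lemma 2.2]{HT3} and \cite[Lemma 4.1]{HT2}, in the one range that we need.

\begin{lemma}\label{lem:count}
If $y\le N^{-1/2}$ and $1\le X\le L$, then $\sum_{r\le X}M(r)\ll X^{1+\vep}$.
\end{lemma}

\begin{proof}
Let $\rho=\bsm a&b\\c&d\esm$ be counted by $M(r)$ with $r\le X$, and put $\sigma=\bsm y&x\\0&1\esm$. The squares of the entries of
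\[
\sigma^{-1}\rho\sigma=\bpm a-cx&(b+(a-d)x-cx^2)/y\\cy&cx+d\epm
\]
add up to $2r^2\cosh d_\HH(\rho z,z)\le8X^2$. Consequently
\begin{equation}\label{eq:entries}
|c|y\le3X,\qquad|a+d|\le4X,\qquad|cz^2+(d-a)z-b|\le4Xy .
\end{equation}

We first count the triples $(c,d-a,b)$. The lattice $\Z z+\Z$ has covolume $y$, and by \eqref{eq:gap} its shortest nonzero vector has length $s\ge N^{-1/2}$. Minkowski's theorem gives $s^2\ll y$, so $y\gg1/N$. The lattice lies on parallel lines at distance $y/s$ from each other, with spacing $s$ along each line. The number of its points in any disc of radius $4Xy$ is therefore
\[
\ll(1+Xs)(1+Xy/s)\ll1+Xy/s+X^2y\ll1+Xy\sqrt N .
\]
By \eqref{eq:entries}, this bounds the number of pairs $(d-a,b)$ for each $c$. Since $N\mid c$, the number of triples is
\[
\ll\Big(1+\frac X{Ny}\Big)\big(1+Xy\sqrt N\big)=1+\frac X{Ny}+Xy\sqrt N+\frac{X^2}{\sqrt N}\ll X .
\]

A triple determines the integer
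\[
\Delta=(d-a)^2+4bc=(a+d-2r)(a+d+2r)=O(X^2).
\]
If $\Delta\ne0$, the divisor bound leaves $O(X^\vep)$ choices for $a+d$, and hence for $\rho$.

If $\Delta=0$, the polynomial $cZ^2+(d-a)Z-b$ equals $k(uZ+v)^2$ for some integers $k,u,v$ with $(u,v)=1$. As $N$ is squarefree and divides $c=ku^2$, the integer $N/(u,N)$ divides $k$. If $k\ne0$, then \eqref{eq:gap} and \eqref{eq:entries} give $1\le|k|\,|uz+v|^2\le4Xy\le\frac45$, which is absurd. So $k=0$ and $\rho=\pm rI$. There are at most $2X$ such matrices.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $y\ge N^{-1/2}$, then Proposition \ref{prop:fourier} and Cauchy--Schwarz give $S^2\ll N^\vep|\LL|$. If $y<N^{-1/2}$, then Lemma \ref{lem:count}, applied to dyadic ranges, gives $\sum_{r\le L}M(r)/r\ll N^\vep$, and Proposition \ref{prop:amp} again gives $S^2\ll N^\vep|\LL|$. In either case \eqref{eq:S} yields
\[
\|F\|_\infty\le\frac{4S}{|\LL|}\ll N^\vep|\LL|^{-1/2}\ll N^{-\frac1{16}+\vep},
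\]
which is \eqref{eq:goal}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AL} A.~O.~L. Atkin and J.~Lehner, Hecke operators on $\Gamma_0(m)$, \emph{Math. Ann.} 185 (1970), 134--160.

\bibitem{BHMM} V.~Blomer, G.~Harcos, P.~Maga and D.~Mili\'cevi\'c, Beyond the spherical sup-norm problem, arXiv:2107.05973.

\bibitem{BH} V.~Blomer and R.~Holowinsky, Bounding sup-norms of cusp forms of large level, \emph{Invent. Math.} 179 (2010), 645--681.

\bibitem{BL} J.~Bourgain and E.~Lindenstrauss, Entropy of quantum limits, \emph{Comm. Math. Phys.} 233 (2003), 153--171.

\bibitem{HT2} G.~Harcos and N.~Templier, On the sup-norm of Maass cusp forms of large level.~II, \emph{Int. Math. Res. Not.} (2012), 4764--4774.

\bibitem{HT3} G.~Harcos and N.~Templier, On the sup-norm of Maass cusp forms of large level.~III, \emph{Math. Ann.} 356 (2013), 209--216; arXiv:1110.4897.

\bibitem{IS} H.~Iwaniec and P.~Sarnak, $L^\infty$ norms of eigenfunctions of arithmetic surfaces, \emph{Ann. of Math.} 141 (1995), 301--320.

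\bibitem{KNS} I.~Khayutin, P.~D. Nelson and R.~S. Steiner, Theta functions, fourth moments of eigenforms, and the sup-norm problem~II, arXiv:2207.12351.

\bibitem{Kiral} E.~M. K{\i}ral, Bounds on sup-norms of half-integral weight modular forms, \emph{Acta Arith.} 165 (2014), 385--399; arXiv:1309.7218.

\bibitem{Kohnen} W.~Kohnen, Fourier coefficients of modular forms of half-integral weight, \emph{Math. Ann.} 271 (1985), 237--268.

\bibitem{Saha} A.~Saha, On sup-norms of cusp forms of powerful level, arXiv:1404.3179.

\bibitem{Shimura} G.~Shimura, On modular forms of half integral weight, \emph{Ann. of Math.} 97 (1973), 440--481.

\bibitem{Sound} K.~Soundararajan, Quantum unique ergodicity for $\SL_2(\Z)\backslash\HH$, \emph{Ann. of Math.} 172 (2010), 1529--1538.

\bibitem{Steiner} R.~S. Steiner, Supnorm of modular forms of half-integral weight in the weight aspect, \emph{Acta Arith.} 177 (2017), 201--218.

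\end{thebibliography}

\end{document}
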